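\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title[A stick--slip limit for chemotaxis]{The macroscopic limit of the pathway-based kinetic model for E.~coli chemotaxis in general environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the macroscopic limit of the pathway-based kinetic model for E.~coli chemotaxis in the large-gradient regime, in any dimension and for any signal whose derivatives in time and space are bounded and Lipschitz. In general the limit is not an equation for the density. It is a transport equation of stick--slip type: a cell whose methylation level matches the signal drifts, and every other cell stands still until it has caught up. We prove convergence with a rate for arbitrary initial data, and we characterize the environments in which a closed equation for the density holds. When the cells produce the signal, we prove convergence for all times if the production is smoothed. Without smoothing we prove it in one dimension, as long as the macroscopic density is bounded. In higher dimensions we show that no limit ever contains a Dirac mass, whatever the total mass: a bounded methylation rate prevents chemotactic collapse.
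\end{abstract}

\maketitle

\section{Introduction}

An E.~coli cell swims along nearly straight runs, separated by tumbles in which it picks a new direction. The tumbling rate is set by the mismatch between the attractant that the cell senses and the methylation level of its receptors. The methylation level moves so as to cancel this mismatch, but it can only move at a bounded rate. For immobilized cells, adaptation therefore keeps up with an exponential ramp of attractant only below a critical ramp rate \cite{TSB}. For swimming populations, experiments in oscillating and travelling signals \cite{Zhu,Li} show behaviour that the Keller--Segel equation does not describe.

Kinetic equations with an internal variable connect the pathway to the population \cite{EO,SWOT}. In shallow gradients they lead to the Keller--Segel equation \cite{EO,RS,STY}. For steep or rapidly varying signals, macroscopic models have been proposed by moment closure \cite{SWOT,STY,XY} and by formal expansions \cite{Ya}. Sun and Tang \cite{ST} avoided closure assumptions. For one dimension, two velocities and a static signal with constant gradient, they computed the local equilibrium and found a transport equation in the large-gradient regime. Perthame, Sun, Tang and Yasuda \cite{PSTY} treated continuous velocities and linear adaptation, again for a static constant gradient. Perthame, Tang and Vauchelet \cite{PTV} allowed general signals, with an adaptation rate that does not saturate. Their limit is a simpler kinetic equation, and they observed numerically that it fails for fast waves.

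Two questions are left open at the end of \cite{ST}. In which environments is the macroscopic description valid? Does the pathway itself prevent the blow-up seen in the Keller--Segel model? In this paper we address both in the large-gradient regime.

The density $p(t,x,v,m)$ of cells with position $x\in\R^d$, velocity $v\in\VV$ and methylation level $m\in\R$ satisfies
\begin{equation}\label{kin}
\del_tp+v\cdot\nabla_xp+\del_m\Big(f\Big(\frac{m-M}{\e}\Big)p\Big)
=\frac1\e Z\Big(\frac{m-M}{\e}\Big)\big(\langle p\rangle-p\big),
\qquad \langle p\rangle=\int_\VV p\dd\nu .
\end{equation}
The signal $M(t,x)$ is the methylation level in equilibrium with the attractant concentration $S$, typically $M=\alpha_0^{-1}\ln S+\mathrm{const}$. The parameter $\e\in(0,1]$ is the ratio of the run length to the macroscopic length. This is the scaling of Case~I in \cite{ST}, and the scaling of fast adaptation and stiff response in \cite{PSTY}. We assume the following.
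\begin{itemize}
\item[(A1)] $\nu$ is a probability measure with mean zero on a compact set $\VV\subset\{|v|\le v_0\}$, and is not carried by a hyperplane.
\item[(A2)] $f\in C^1(\R)$ has a bounded, strictly negative derivative and finite limits $f(-\infty)=k_+>0$, $f(+\infty)=-k_-<0$. Moreover $\int_0^\infty|f(\pm y)-f(\pm\infty)|\dd y<\infty$.
\item[(A3)] $Z\in C^1(\R)$, $\inf Z>0$ and $0<Z'\le C|f'|$. We write $Z_\pm=Z(\pm\infty)$.
\end{itemize}
The E.~coli pathway of \cite{SWOT,ST},
\[
f=k_R\Big(1-\frac a{a_0}\Big),\qquad Z=z_0+\frac1{\tau_0}\Big(\frac a{a_0}\Big)^H,\qquad a=\frac1{1+e^{-N\alpha_0y}},
\]
satisfies (A2) and (A3). For $a_0=1/2$ it has $k_\pm=k_R$.

Our main result, Theorem~\ref{main}, identifies the limit of \eqref{kin} for every signal with bounded Lipschitz derivatives and all initial data. The mismatch $Y=m-M$ survives as a macroscopic variable and obeys the law of dry friction, with $-\del_tM$ as the driving force. Cells with $Y=0$ drift with a velocity $\kappa(\del_tM,\nabla M)$, and all others are at rest. It follows that a closed equation for the density holds, however steep the gradient, as long as $-k_-\le\del_tM\le k_+$. Apart from degenerate cases, it fails whenever $\del_tM$ leaves this range and returns (Theorem~\ref{closure}).

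We then let the cells produce the attractant. Theorems~\ref{smooth} and \ref{oned} give the nonlinear limit. Theorem~\ref{nocollapse} shows that for $d\ge2$ the limiting density never charges a point, or any set of zero capacity. Flux-limited Keller--Segel models avoid blow-up by combining a bounded drift with diffusion \cite{PVW}. Here no diffusion survives in the limit, and the mechanism is different.

Averaging theorems for processes of this kind, such as \cite{FGR}, assume that the fast dynamics is ergodic. In our problem the local equilibrium ceases to exist when $\del_tM$ reaches $k_+$ or $-k_-$. We use a change of clock and of internal variable which turns the fast dynamics into a contraction, with a dissipation that controls the tumbling rate. This gives estimates that are uniform across the threshold. Coupling two cells through the same tumbling variables was used by Rousset and Samaey \cite{RS2} in the diffusive regime. The nonlinear arguments borrow from Dobrushin's method \cite{Do} and from Hauray's use of the maximal displacement for singular kernels \cite{Ha}.

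Section~2 constructs the drift velocity and derives the limit formally. Section~3 proves convergence. Section~4 compares the limit with closed equations for the density, and Section~5 treats self-generated signals. Section~6 records what remains open.

\section{Formal Asymptotics}

We write $DM=(\del_tM,\nabla M)$, and $g=(\tau,G)\in\R\times\R^d$ for a value of $DM$. We call $\tau$ the ramp rate. Let
\[
I=(-k_-,k_+),\qquad \Pi(\tau)=\text{the point of $\bar I$ nearest to $\tau$}.
\]
In the variable $y=(m-M)/\e$, the terms of order $1/\e$ in \eqref{kin} give
\begin{equation}\label{cell}
\del_y\big((f(y)-\tau-G\cdot v)Q\big)=Z(y)\big(\langle Q\rangle-Q\big).
\end{equation}
For a measure $Q$, the term $\langle Q\rangle$ is the product of its $y$-marginal with $\nu$.

\begin{prop}\label{drift}
(a) Equation \eqref{cell} has a solution among probability measures on $\R\times\VV$ if and only if $\tau\in I$, and the solution is then unique. Set
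\[
\kappa(\tau,G)=\int v\dd Q\quad\text{for }\tau\in I,\qquad \kappa(\tau,G)=0\quad\text{for }\tau\notin I .
\]

\noindent(b) The function $\kappa$ is globally Lipschitz on $\R^{1+d}$.

\noindent(c) If $\tau\in I$ and $G\ne0$, then $0<G\cdot\kappa(\tau,G)<k_+-\tau$. If $e$ is a unit vector with $\nu(\{e\cdot v=0\})=0$, then
\begin{equation}\label{large}
\lim_{\lambda\to\infty}\lambda\, e\cdot\kappa(\tau,\lambda e)
=\frac{(k_+-\tau)(k_-+\tau)(Z_+-Z_-)}{(k_-+\tau)Z_++(k_+-\tau)Z_-}.
\end{equation}
\end{prop}

For two velocities and $\tau=0$, the measure $Q$ is the explicit profile of \cite[Proposition 2.1]{ST}. The numerics there suggest that the drift decreases to a constant in very steep gradients. By \eqref{large} it decays like $1/|G|$, so that constant is zero. We first use the proposition to guess the limit, and then prove it.

\subsection{Formal asymptotic limits} Let $Y=m-M(t,x)=\e y$.

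\smallskip\noindent\textbf{Case I: $Y=0$ and $\tau\in I$.}
The variables $(y,v)$ relax to $Q$. The cell stays adapted and moves with mean velocity $\kappa(g)$.

\smallskip\noindent\textbf{Case II: $Y\ne0$ or $\tau\notin I$.}
Now $|y|\to\infty$, so the tumbling rate is constant and there is no drift. The methylation level changes at the extreme rate $k_+$ or $-k_-$.

\smallskip
The state $z=(X,Y)$ of a cell should therefore satisfy
\begin{equation}\label{ode}
\dot z=b\big(DM(t,X),Y\big),\qquad
b(g,Y)=\begin{cases}
(0,\ k_+-\tau), & Y<0,\\
(\kappa(g),\ \Pi(\tau)-\tau), & Y=0,\\
(0,\ -k_--\tau), & Y>0.
\end{cases}
\end{equation}
The distribution $\mu(t)$ of $(X,Y)$ should solve
\begin{equation}\label{pde}
\del_t\mu+\operatorname{div}_{(x,Y)}\big(b(DM(t,x),Y)\,\mu\big)=0 .
\end{equation}

\subsection{The leading order distribution}

We represent solutions of \eqref{kin} by a random \emph{cell} $(X,V,m)$. Let $W(s)$ start at $V(0)$ and be redrawn from $\nu$ at the points of a Poisson process of rate one. Set
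\[
\dot X=V=W(s(t)),\qquad \dot m=f(y),\qquad \e\dot s=Z(y),\quad s(0)=0,\qquad y=\frac{m-M(t,X)}\e .
\]
For continuous $M$ this defines a Markov process. Its law solves \eqref{kin}, and is the only measure solution in Duhamel form because $Z$ is bounded.

We use $s$ as the clock and change the internal variable to
\[
u=\Phi(y)=\int_0^yZ,\qquad F(u)=f(y),\qquad \ell(u)=1/Z(y).
\]
Let $\xi=(t,X)$ and $\hat W=(1,W)$. If $M\in C^1$, then
\begin{equation}\label{clock}
\frac{\mathrm d\xi}{\mathrm ds}=\e\,\ell(u)\hat W,\qquad
\frac{\mathrm du}{\mathrm ds}=F(u)-\hat W\cdot DM(\xi).
\end{equation}
The forcing of $u$ is now additive, and $F$ is strictly decreasing. Let $\Phi_0(y)=Z_\pm y$ for $\pm y\ge0$. By (A2) and (A3),
\begin{equation}\label{basic}
\begin{gathered}
|\ell(u_1)-\ell(u_2)|\le C|F(u_1)-F(u_2)|,\qquad |\Phi-\Phi_0|\le C,\\
|u|\,|F(u)-F(\pm\infty)|\le C\quad\text{for }\pm u>0 .
\end{gathered}
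\end{equation}

\begin{lem}\label{contr}
If $u_i'=F(u_i)-w_i(s)$ for $i=1,2$, then
\[
|u_1-u_2|(s)+\int_0^s|F(u_1)-F(u_2)|\le|u_1-u_2|(0)+\int_0^s|w_1-w_2| .
\]
In particular, a fixed multiple of the right-hand side bounds $\int_0^s|\ell(u_1)-\ell(u_2)|$.
\end{lem}

\begin{proof}
Multiply the difference of the equations by $\operatorname{sgn}(u_1-u_2)$ and integrate. Then use \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{drift}]
(a) When $DM\equiv g$, the pair $(u,W)$ is a Feller process with generator
\[
\cA\phi=(F(u)-\tau-G\cdot v)\del_u\phi+\langle\phi\rangle-\phi .
\]
Its semigroup preserves the compactly supported $\phi$ for which $\phi$ and $\del_u\phi$ are continuous. So a probability measure $\varpi$ is invariant exactly when $\int\cA\phi\dd\varpi=0$ for these $\phi$. By truncation, this relation extends to all $\phi$ with $\phi$ and $\del_u\phi$ bounded and continuous. Since $\del_y=Z\del_u$, a probability measure $Q$ solves \eqref{cell} if and only if $\varpi=ZQ/\int Z\dd Q$, written in the variable $u$, is invariant.

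Let $\varpi$ be invariant. Testing with functions of $v$ shows that its $v$-marginal is $\nu$. Testing with functions of $u$ gives
\begin{equation}\label{flux}
\int(F(u)-\tau-G\cdot v)\,\chi(u)\dd\varpi=0
\end{equation}
for $\chi\in C_c(\R)$, hence for all bounded Borel $\chi$. Taking $\chi=1$ gives
\begin{equation}\label{meanF}
\int F\dd\varpi=\tau ,
\end{equation}
so $\tau\in I$.

Conversely, let $\tau\in I$ and $\delta=\operatorname{dist}(\tau,\del I)$. By \eqref{basic}, $u(F(u)-\tau)\le C-\delta|u|$. Therefore
\begin{equation}\label{lyap}
\begin{aligned}
\cA(u-G\cdot v)^2&=2(u-G\cdot v)(F(u)-\tau)+(G\cdot v)^2+\langle(G\cdot v)^2\rangle\\
&\le C(1+|G|^2)-2\delta|u| .
\end{aligned}
\end{equation}
The time averages of $\E|u(s)|$ are thus bounded, and the Krylov--Bogolyubov argument gives an invariant measure $\varpi$.

Drive an arbitrary solution and a stationary one with the same redrawings. Their velocities agree after the first of these, so $\int_0^\infty|F(u_1)-F(u_2)|<\infty$ by Lemma~\ref{contr}. Hence, for every Lipschitz $\psi$ and every initial state,
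\[
\frac1s\int_0^s\E\,\psi(F(u),W)\longrightarrow\int\psi(F(u),v)\dd\varpi .
\]
As $F$ is injective, $\varpi$ is unique.

(b) Since $\ell$ is a Lipschitz function of $F$, for $\tau\in I$ we have
\begin{equation}\label{B}
B(g):=\lim_{s\to\infty}\frac1s\,\E\int_0^s\ell(u)\hat W=\alpha(g)\,\big(1,\kappa(g)\big),
\qquad \alpha(g)=\int\ell\dd\varpi\ge\frac1{Z_+}.
\end{equation}
Lemma~\ref{contr}, applied with the same $W$ and the same initial state, gives $|B(g_1)-B(g_2)|\le C|g_1-g_2|$. So $\kappa$ is Lipschitz on $I\times\R^d$. By \eqref{basic} and \eqref{meanF},
\[
\alpha|\kappa|=\Big|\int v\Big(\ell-\frac1{Z_-}\Big)\dd\varpi\Big|\le C\int(k_+-F)\dd\varpi=C(k_+-\tau).
\]
In the same way $\alpha|\kappa|\le C(k_-+\tau)$. The extension by zero is therefore Lipschitz.

(c) Test with $\phi=(G\cdot v)\ell(u)$, and use \eqref{flux} with $\chi=(F-\tau)\ell'$. This gives
\[
\alpha\,G\cdot\kappa=\int(G\cdot v-F+\tau)^2\,|\ell'|\dd\varpi .
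\]
If the integral vanishes, then $G\cdot v=F(u)-\tau$ almost everywhere. The transport term drops out of the stationary equation, so $u$ and $v$ are independent under $\varpi$. Then $G\cdot v$ is constant $\nu$-almost everywhere, which contradicts (A1). Next, \eqref{flux} with $\chi=\ell$ gives
\begin{equation}\label{Gk}
G\cdot\kappa=\int(F-\tau)\ell\dd\varpi\Big/\int\ell\dd\varpi<k_+-\tau .
\end{equation}

Finally let $G=\lambda e$. Testing with $(e\cdot v)\arctan u$ yields $\int(e\cdot v)^2(1+u^2)^{-1}\dd\varpi\le C/\lambda$. Since the $v$-marginal is $\nu$, it follows that $\varpi(|u|\le R)\to0$ for every $R$. By \eqref{meanF}, the masses escaping to $-\infty$ and $+\infty$ are in the ratio $(k_-+\tau):(k_+-\tau)$. Inserting this in \eqref{Gk} gives \eqref{large}.
\end{proof}

\section{Rigorous Derivation}

A signal $M\in C^1([0,T]\times\R^d)$ is called \emph{admissible} if $DM$ is bounded and Lipschitz.

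\subsection{Well-posedness}

A solution of \eqref{ode} is a Lipschitz path which satisfies it for almost every $t$. The field $b$ is Lipschitz in $g$, uniformly in $Y$, but it is discontinuous in $Y$. Let $L\ge1$ be a Lipschitz constant of $\kappa$, and set $\|z\|=|X|+L|Y|$.

\begin{lem}\label{diss}
Let $z_1,z_2$ be Lipschitz paths with $\dot z_i=b(g(t),Y_i)+e_i(t)$. Then, almost everywhere,
\[
\frac{\mathrm d}{\mathrm dt}\|z_1-z_2\|\le|\dot X_1-\dot X_2|+L\frac{\mathrm d}{\mathrm dt}|Y_1-Y_2|\le\|e_1\|+\|e_2\| .
\]
\end{lem}

\begin{proof}
It suffices to show that $b$ makes a nonpositive contribution to the middle expression. On $\{Y_1=Y_2\}$ the two values of $b$ agree, and the derivative of $|Y_1-Y_2|$ vanishes almost everywhere. If $Y_1$ and $Y_2$ are both nonzero, the first components of $b$ vanish, and the second component is nonincreasing in $Y$.

If $Y_1<0=Y_2$, the contribution is $|\kappa(g)|-L(k_+-\Pi(\tau))$. This is nonpositive, because $\kappa(g)=\kappa(\Pi(\tau),G)$ and $\kappa(k_+,G)=0$. If $Y_1=0<Y_2$, it is $|\kappa(g)|-L(k_-+\Pi(\tau))\le0$. The remaining cases follow by exchanging the indices.
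\end{proof}

For constant $g$ the equation $\dot z=b(g,Y)$ has an explicit solution $h\mapsto\Psi^g_hz$, made of at most two affine pieces. For small $h$ it equals $z+hb(g,Y)$. By Lemma~\ref{diss}, $\Psi^g_h$ is nonexpansive and $\|\Psi_h^{g_1}z-\Psi_h^{g_2}z\|\le Ch|g_1-g_2|$.

\begin{prop}\label{wp}
Let $M$ be admissible. Then \eqref{ode} has a unique solution for each initial state, and it depends Lipschitz continuously on that state. For each initial probability measure, the push-forward by this flow is the only weakly continuous probability solution of \eqref{pde}.
\end{prop}

\begin{proof}
Uniqueness and Lipschitz dependence follow from Lemma~\ref{diss} and Gronwall's inequality.

For existence, let $z^n$ follow $\Psi^g$ on each interval $[t_j,t_{j+1}]$, where $t_j=jT/n$ and $g=DM(t_j,X^n(t_j))$. These paths are uniformly Lipschitz, so a subsequence converges to a path $z$. Fix $t$ and put $g=DM(t,X(t))$. Apply Lemma~\ref{diss} to $z^n$ and let $n\to\infty$. This gives $\|z(t+h)-\Psi^g_hz(t)\|\le Ch^2$, so the right derivative of $z$ at $t$ is $b(g,Y(t))$.

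For the last claim we use the superposition principle \cite[Theorem 8.2.1]{AGS}. It says that every weakly continuous probability solution of a continuity equation with a bounded Borel field consists of the time marginals of a probability measure on integral curves.
\end{proof}

\subsection{Asymptotics}

For a cell of \eqref{kin}, put $z^\e=(X^\e,Y^\e)$ with $Y^\e=m^\e-M(t,X^\e)$. Let $\mu^\e(t)$ and $\rho^\e(t)$ be the laws of $z^\e(t)$ and $X^\e(t)$. Let $\cW_1$ be the Wasserstein distance.

\begin{thm}\label{main}
Assume (A1)--(A3) and let $M$ be admissible. For any initial state of the cell, let $z$ solve \eqref{ode} with $z(0)=z^\e(0)$. Then
\[
\E\sup_{t\le T}\|z^\e(t)-z(t)\|\le C\e^{1/3}.
\]
The constant depends only on $f,Z,\nu,T$ and $\|DM\|_{W^{1,\infty}}$. Consequently, for any initial probability measure in \eqref{kin}, the solution of \eqref{pde} with $\mu(0)=\mu^\e(0)$ satisfies
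\[
\sup_{t\le T}\cW_1(\mu^\e(t),\mu(t))\le C\e^{1/3}.
\]
\end{thm}

We first treat affine signals. The point of the next lemma is that its constant does not depend on the distance from $\tau$ to $\del I$.

\begin{lem}\label{affine}
Let $DM\equiv g$ with $|g|\le R$. For every initial state and every $h>0$,
\[
\E\|z^\e(h)-\Psi^g_hz^\e(0)\|\le C_R\sqrt{\e h}.
\]
\end{lem}

\begin{proof}
Constants may depend on $R$. Dividing $t,X,Y$ by $\e$, we may take $\e=1$. Both paths have bounded speed, so we may also assume $h\ge1$.

Write $(\bar X,\bar Y)(t)=\Psi_t^gz^\e(0)$ and $\bar u=\Phi_0(\bar Y)$. We parametrize $\bar\xi=(t,\bar X)$ and $\bar u$ by $s$, so that each of the at most two affine pieces is of one of the following types:
\begin{align*}
\text{(i)}\quad&\bar u\le0,&&\bar\xi'=(1/Z_-,0),&&\bar u'=k_+-\tau;\\
\text{(ii)}\quad&\bar u\ge0,&&\bar\xi'=(1/Z_+,0),&&\bar u'=-k_--\tau;\\
\text{(iii)}\quad&\bar u=0,\ \tau\in I,&&\bar\xi'=B(g),&&\bar u'=0 .
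\end{align*}
Consider one piece, parametrized by $[0,s]$. Let $(\xi,u)$ solve \eqref{clock} from the same starting point, with any value of $W(0)$. We claim that
\begin{equation}\label{piece}
\E\big(|\xi-\bar\xi|(s)+|u-\bar u|(s)\big)\le C(1+\sqrt s).
\end{equation}
We may take $\xi(0)=\bar\xi(0)=0$.

\emph{Types (i) and (ii).} The process $W(r)+\int_0^rW$ is a martingale with bounded jumps occurring at rate one. By Doob's inequality,
\begin{equation}\label{doob}
\E w^*\le C(1+\sqrt s),\qquad w^*:=\sup_{r\le s}\Big|\int_0^rW\Big| .
\end{equation}
For type (i), let $P(r)=\int_0^r(k_+-F(u))$. Then
\[
u(r)=\bar u(r)-G\cdot\int_0^rW-P(r)\le Rw^*-P(r).
\]
By \eqref{basic}, $(P-Rw^*)_+P'\le C$. Hence $P(s)\le Rw^*+C\sqrt s$, which bounds $u-\bar u$. Also $|\ell(u)-1/Z_-|\le CP'$, so $|\xi-\bar\xi|(s)\le C(P(s)+w^*)$. This proves \eqref{piece}. Type (ii) is symmetric.

\emph{Type (iii).} Here $u(0)=0$ and $\xi(s)=\int_0^s\ell(u)\hat W$. By Lemma~\ref{contr}, changing $W$ on a set of times of measure $\theta$ changes $\xi(s)$ by at most $C\theta$.

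The redrawings form a Poisson process $\eta$ of intensity $\mathrm dr\otimes\nu$. The Poincar\'e inequality \cite[Theorem 18.7]{LP} states that, for a square-integrable functional $\Xi$,
\[
\operatorname{Var}\Xi(\eta)\le\E\iint|\Xi(\eta+\delta_{(r,v)})-\Xi(\eta)|^2\dd r\dd\nu(v).
\]
An added point changes $W$ only until the next point of $\eta$, that is, for an exponential time of mean one. Therefore $\E|\xi(s)-\E\xi(s)|^2\le Cs$.

Let $A(s)$ be the mean of $\xi(s)$ when $W(0)$ has law $\nu$, so that $W$ is stationary. Any other $W(0)$ changes the mean by at most $C$. Dropping the last term in \eqref{lyap} gives $\E|u(s)|\le C(1+\sqrt s)$, uniformly in $\tau\in I$. Restart $u$ from $0$ at time $s$, keeping the same $W$. Lemma~\ref{contr} then gives
\[
|A(2s)-2A(s)|\le C\,\E|u(s)|\le C(1+\sqrt s).
\]
By \eqref{B}, $2^{-n}A(2^ns)\to sB(g)$. Hence
\[
|A(s)-sB(g)|\le\sum_{n\ge0}2^{-n-1}\big|A(2^{n+1}s)-2A(2^ns)\big|\le C(1+\sqrt s),
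\]
and \eqref{piece} follows.

\emph{Return to the physical clock.} By Lemma~\ref{contr}, a mismatch between $u$ and $\bar u$ at the start of a piece adds at most $C|u-\bar u|$ to the error in \eqref{piece}. The initial mismatch is bounded, by \eqref{basic}. Let $\bar s\le Z_+h$ be the deterministic parameter at which the time component of $\bar\xi$ equals $h$. Applying \eqref{piece} at most twice, we obtain
\[
\E\big(|\xi-\bar\xi|+|u-\bar u|\big)(\bar s)\le C\sqrt h .
\]
This includes $\E|t(\bar s)-h|\le C\sqrt h$. Moreover $|y-\bar Y|\le C(1+|u-\bar u|)$, and $z^\e$ has bounded speed in $t$. The lemma follows.
\end{proof}

\begin{lem}\label{step}
Let $M\in C^1$, $|g|\le R$ and $0\le t<t+h\le T$. Then
\[
\|z^\e(t+h)-\Psi^g_hz^\e(t)\|\le C_R\int_t^{t+h}|DM(r,X^\e(r))-g|\dd r+\cR ,
\]
where $\cR\ge0$ and $\E\cR\le C_R\sqrt{\e h}$. The constant does not depend on $M$.
\end{lem}

\begin{proof}
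Denote the integral by $\Delta$. At time $t$, start a second cell with the same $(X,V,y)$ in an affine signal of derivative $g$, and drive it by the same $W$. Mark its variables with a tilde, and compare the two cells at equal values of $s$.

We have $\e\dd s\le Z_+\dd t$. So Lemma~\ref{contr} and \eqref{clock} give, at $s=s(t+h)$,
\[
|\xi-\tilde\xi|+\e|u-\tilde u|\le C\Delta .
\]
At this parameter the physical time of the second cell is within $C\Delta$ of $t+h$. Its state $\tilde z$ moves with speed at most $C_R$, and $|y-\tilde y|\le|u-\tilde u|/Z_-$. Hence $\|z^\e(t+h)-\tilde z(t+h)\|\le C_R\Delta$.

Take $\cR=\|\tilde z(t+h)-\Psi^g_hz^\e(t)\|$. The Markov property and Lemma~\ref{affine} bound its mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h=\e^{1/3}$, $t_j=jh\le T$, $g_j=DM(t_j,X(t_j))$ and $d_j=\|z^\e(t_j)-z(t_j)\|$. Lemmas~\ref{step} and \ref{diss} give, respectively,
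\begin{align*}
\|z^\e(t_{j+1})-\Psi_h^{g_j}z^\e(t_j)\|&\le Ch(h+d_j)+\cR_j,\\
\|\Psi_h^{g_j}z^\e(t_j)-z(t_{j+1})\|&\le d_j+Ch^2 .
\end{align*}
Thus $d_{j+1}\le(1+Ch)d_j+Ch^2+\cR_j$ and $d_0=0$. It follows that
\[
\E\max_jd_j\le C\big(h+\sqrt{\e/h}\big)\le C\e^{1/3}.
\]
Within one step both paths move by at most $Ch$. Integrating over the initial state gives the bound on $\cW_1$.
\end{proof}

\section{Comparison with Closed Equations}

We call the initial data \emph{adapted} if $m=M(0,x)$ for all cells. The natural extension of the transport equation of \cite{ST} to a general signal is
\begin{equation}\label{closed}
\del_t\rho+\nabla\cdot\big(\kappa(\del_tM,\nabla M)\rho\big)=0 .
\end{equation}
Its velocity field is Lipschitz, so its solutions are transported by the flow. We say that $M$ \emph{overshoots} at $x$ if there are $t_1<t_2$ with $\del_tM(t_1,x)\notin\bar I$ and $\del_tM(t_2,x)\in I$.

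\begin{thm}\label{closure}
Let $M$ be admissible.

\noindent(a) Suppose that $M$ overshoots nowhere, as is the case when $-k_-\le\del_tM\le k_+$. Then for all adapted data, $\rho^\e$ converges at rate $\e^{1/3}$ in $\cW_1$ to the solution of \eqref{closed}.

\noindent(b) Suppose that $M$ overshoots at a point $x_*$ where $\nabla M(t,x_*)\ne0$ for almost every $t$. Then there are adapted data for which the limit of $\rho^\e$ does not solve \eqref{closed}.
\end{thm}

\begin{proof}
Let $X$ be an integral curve of $\kappa(DM)$, and put $\tau(t)=\del_tM(t,X(t))$.

(a) Suppose that $\tau(t')\notin\bar I$. Then $\del_tM(t,X(t'))\notin I$ for all $t\ge t'$. So $X$ is constant on $[t',T]$, and $\tau$ stays on one side of $I$ there. By continuity the same holds from the infimum of such $t'$ onwards. It follows that $X$ and $Y(t)=\int_0^t(\Pi(\tau)-\tau)$ solve \eqref{ode}. Now apply Theorem~\ref{main}.

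(b) Assume $\del_tM(t_1,x_*)>k_+$; the other case is symmetric. Let $X$ pass through $x_*$ at time $t_1$, and start with adapted cells at $X(0)$. If the limit solves \eqref{closed}, then $X$ is the first component of a solution $(X,Y)$ of \eqref{ode} with $Y(0)=0$.

Near $t_1$ we have $X=x_*$ and $\dot Y<0$. So there is a time $t'<t_2$ with $X(t')=x_*$, $\tau(t')>k_+$ and $Y(t')\ne0$. Let $J$ be the component of $\{Y\ne0\}$ containing $t'$. On $J$ we have $X=x_*$, and hence $\kappa(DM(t,x_*))=0$. By Proposition~\ref{drift}(c) and continuity, $\tau\notin I$ on $J$. Thus $\tau\ge k_+$ on $J$.

Now $Y$ vanishes at the left end of $J$ and is nonincreasing on $J$, so it never returns to zero. Therefore $J\supset[t',T]$, which contradicts $\del_tM(t_2,x_*)\in I$.
\end{proof}

Both flows are continuous, so the failure in (b) also occurs for smooth initial densities concentrated near $X(0)$.

\begin{rmk}
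No other choice of drift repairs \eqref{closed}. Take $M=G\cdot x+\varphi(t)$, where $G\ne0$, $\varphi(0)=0$, and $\varphi$ equals a constant $\varphi_1>k_+t_1$ for $t\ge t_1$. For adapted data, $Y\le k_+t-\varphi(t)$. So the whole population is at rest for $t_1<t<\varphi_1/k_+$, although the environment is then the static one in which adapted cells move with velocity $\kappa(0,G)\ne0$.

Adding finitely many moments of $m$ does not give a closed description for general data either. Take $M=G\cdot x$, $X(0)=0$ and $Y(0)\in(-k_+T,0)$. The mean position at time $t$ is $\kappa(0,G)\,\E(t+Y(0)/k_+)_+$, and this function of $t$ determines the entire law of $Y(0)$.
\end{rmk}

\begin{rmk}
For a periodic wave $M=M_0(x-ct)$ and $k_\pm=k_R$, the threshold is $c_*=k_R/\max|M_0'|$. For the wave simulated in \cite{PTV}, with $M=\alpha_0^{-1}\ln S$, $\alpha_0=1.7$ and the value $k_R=0.005\,\mathrm s^{-1}$ used in \cite{ST}, this gives $c_*\approx5\,\mu\mathrm m/\mathrm s$. The reduced model of \cite{PTV} matched agent-based simulations at $0.4\,\mu\mathrm m/\mathrm s$ and failed at $8\,\mu\mathrm m/\mathrm s$. We offer this only as a consistency check.
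\end{rmk}

\section{Self-generated Signals}

Let $\Gamma(r,x)=e^{-r}(4\pi r)^{-d/2}e^{-|x|^2/4r}$. Extend the density by $\rho(t)=\rho^{in}$ for $t<0$, and set
\begin{equation}\label{signal}
M[\rho]=\cM(S),\qquad S(t)=S_e(t)+\int_0^\infty\Gamma(r)*\rho(t-r)\dd r .
\end{equation}
The integral solves $\del_tS=\Delta S-S+\rho$. The given function $S_e$, which we assume bounded and admissible, accounts for the initial attractant and for external sources. The response $\cM\in C^2(\R)$ is strictly increasing and tends to $+\infty$ at $+\infty$. It may be logarithmic or linear for large $S$. Normalizing the mass to one is no restriction, since any other mass can be absorbed into $\cM$ and $S_e$.

Fix a compactly supported probability measure $p^{in}$ whose $(x,v)$-marginal is at most $C_0\dd x\dd\nu$. We consider any family of solutions of \eqref{kin} with this initial datum and with $M=M^\e:=M[\rho^\e]$.

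Such solutions exist. For any continuous signal, the $(x,v)$-marginal $n$ satisfies $\del_tn+v\cdot\nabla n\le Z_+\langle n\rangle/\e$, so $\rho(t)\le C_0e^{Z_+t/\e}$. Consider the curves of probability densities which start at $\rho^{in}$, obey this bound, are supported in a fixed large ball and are $v_0$-Lipschitz in $\cW_1$. They form a compact convex set. The map sending $\rho$ to the density of cells in the signal $M[\rho]$ is continuous on this set, so Schauder's theorem gives a fixed point.

A solution of the \emph{limit system} is a random path $(X,Y)$ which almost surely solves \eqref{ode} with $M=M[\rho]$, where $\rho(t)$ is the law of $X(t)$. Its initial law is that of $(x,m-M(0,x))$ under $p^{in}$. Note that $M(0,\cdot)$ is fixed by the data.

\subsection{Smoothed production}

\begin{thm}\label{smooth}
Replace $\Gamma(r)$ in \eqref{signal} by $K(r)=\Gamma(r)*\chi$, where $\chi\in C_c^\infty(\R^d)$. For every $d$ and $T$, the limit system has a solution, unique in law, and $\sup_{t\le T}\cW_1(\mu^\e(t),\mu(t))\le C\e^{1/3}$.
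\end{thm}

\begin{proof}
All derivatives of $K$ are $O(e^{-r})$, and
\[
\del_t(S-S_e)=K(0)*\rho(t)+\int_0^\infty\del_rK(r)*\rho(t-r)\dd r .
\]
So for curves $\rho$ that are $v_0$-Lipschitz in $\cW_1$, the signals $M[\rho]$ are uniformly admissible, and
\[
\|DM[\rho_1](t)-DM[\rho_2](t)\|_\infty\le C\sup_{r\le t}\cW_1(\rho_1(r),\rho_2(r)).
\]
By Lemma~\ref{diss}, solutions of \eqref{ode} in these two signals with the same initial state satisfy
\[
\|z_1(t)-z_2(t)\|\le C\int_0^t\sup_{r'\le r}\cW_1(\rho_1(r'),\rho_2(r'))\dd r .
\]
Picard iteration gives existence and uniqueness. For the rate, apply Theorem~\ref{main} in the signal $M[\rho^\e]$, then this inequality with $\rho_1=\rho^\e$ and $\rho_2=\rho$, and finally Gronwall's inequality.
\end{proof}

We now return to the kernel $\Gamma$. The paths $(X^\e,m^\e)$ are uniformly Lipschitz, so their laws are tight. By Skorokhod's theorem, every sequence $\e\to0$ has a subsequence along which, on a common probability space,
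\begin{equation}\label{skor}
(X^\e,m^\e)\to(X,m)\quad\text{uniformly on $[0,T]$, almost surely}.
\end{equation}

\subsection{One dimension}

\begin{thm}\label{oned}
Let $d=1$.

\noindent(a) Suppose that the limit system has a solution $\bar z=(\bar X,\bar Y)$ on $[0,T]$ with density $\bar\rho\in L^\infty([0,T]\times\R)$. Then $z^\e$ converges in law to $\bar z$ in $C([0,T];\R^2)$ as $\e\to0$. In particular, such a solution is unique in law.

\noindent(b) Such a solution exists for small $T$ if the data are adapted and the initial ramp rate $\cM'(S(0,x))\,\del_tS_e(0,x)$ takes values in a compact subset of $I$.
\end{thm}

\begin{proof}
(a) \emph{Step 1: the signal of one cell.} There are $c,C>0$ such that, whenever $|w-w_0|\le|w_0|/2+v_0r$,
\begin{equation}\label{kernel}
(\Gamma+|\Gamma_x|)(r,w)\le C(|w_0|+r)\Theta,\qquad |\Gamma_{xx}(r,w)|\le C\Theta,\qquad
\Theta=r^{-3/2}e^{-r/2-cw_0^2/r}.
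\end{equation}
This follows from $w^2\ge w_0^2/8-v_0^2r^2$. We have $\int_0^\infty\Theta\dd r\le C/|w_0|$ and $\int_0^\infty(|w_0|+r)\Theta\dd r\le C$. The part of the last integral over $(0,\theta)$ tends to zero with $\theta$, uniformly for $|w_0|\ge\delta>0$.

For a $v_0$-Lipschitz path $\gamma$, constant for negative times, let
\[
\sigma_\gamma(t,x)=\int_0^\infty\Gamma(r,x-\gamma(t-r))\dd r .
\]
This function is bounded and jointly continuous in $(t,x,\gamma)$, for the uniform topology on paths. Where $x\ne\gamma(t)$, its derivatives are obtained by putting $\del_r\Gamma$ and $\Gamma_x$ in place of $\Gamma$, so they are jointly continuous there too. An integration by parts gives
\begin{equation}\label{Dsigma}
D\sigma_\gamma(t,x)=\int_0^\infty\Gamma_x(r,x-\gamma(t-r))\,\big(-\dot\gamma(t-r),1\big)\dd r .
\end{equation}
By \eqref{kernel}, the functions $\sigma_\gamma$ are uniformly Lipschitz.

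We have $S^\e=S_e+\E\sigma_{X^\e}$ and $\bar S=S_e+\E\sigma_{\bar X}$, and neither $\rho^\e(t)$ nor $\bar\rho(t)$ has atoms. Thus $M^\e$ and $\bar M=M[\bar\rho]$ are $C^1$, with derivatives bounded by a fixed $R$. Along \eqref{skor}, $M^\e$ converges locally uniformly. So $z^\e$ converges to a path $z=(X,Y)$.

\emph{Step 2: an inequality for the limit path.} By Lemma~\ref{step}, the positive part of
\[
\|z^\e(t+h)-\Psi^g_hz^\e(t)\|-C\int_t^{t+h}|DM^\e(r,X^\e(r))-g|\dd r
\]
tends to zero in mean. Along a further subsequence it tends to zero almost surely for all rational $(t,h,g)$ with $|g|\le R$. By equicontinuity, the same holds for all real such $(t,h,g)$. Let $\e\to0$, divide by $h$, and let $h\to0$. Almost surely, at each time $t$ where $z$ is differentiable and for all $|g|\le R$,
\begin{equation}\label{relaxed}
\|\dot z(t)-b(g,Y(t))\|\le C\limsup_{(\e,t',x')\to(0,t,X(t))}|DM^\e(t',x')-g| .
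\end{equation}

\emph{Step 3: comparison.} Couple $z$ and $\bar z$ so that $z(0)=\bar z(0)$. Define the nondecreasing Lipschitz function
\[
U(t)=\operatorname*{ess\,sup}\int_0^t|\dot X-\dot{\bar X}|\dd r .
\]
Let $e(t)$ be the right-hand side of \eqref{relaxed} for $g=D\bar M(t,\bar X(t))$. Lemma~\ref{diss} gives
\begin{equation}\label{ws}
\int_0^t|\dot X-\dot{\bar X}|\dd r+L|Y-\bar Y|(t)\le\int_0^te(r)\dd r .
\end{equation}

To estimate $e$, let $(\gamma,\bar\gamma)$ be an independent copy of $(X,\bar X)$, with expectation $\tilde\E$. Put $w_0=\bar X(t)-\bar\gamma(t)$. Since $\bar\rho$ is bounded, the copy satisfies $|w_0|\le4U(t)$ with probability at most $CU(t)$. On this event we use only the uniform bounds on $\sigma$ and $D\sigma$.

On the complementary event $X(t)\ne\gamma(t)$, so the joint continuity from Step~1 applies. Moreover \eqref{kernel} holds for all $w$ between $X(t)-\gamma(t-r)$ and $\bar X(t)-\bar\gamma(t-r)$. By \eqref{Dsigma},
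\[
|D\sigma_\gamma(t,X(t))-D\sigma_{\bar\gamma}(t,\bar X(t))|\le\frac{CU(t)}{|w_0|}+j(t),
\]
where
\[
j(t)=\int_0^t\big|\Gamma_x(t-r,\bar X(t)-\bar\gamma(r))\big|\,|\dot\gamma-\dot{\bar\gamma}|(r)\dd r .
\]
The corresponding values of $\sigma$ differ by at most $CU(t)$. By dominated convergence and the bound on $\bar\rho$,
\[
e(t)\le C\omega(U(t))+C\tilde\E j(t),\qquad \omega(U)=U\ln(2+1/U),\quad\omega(0)=0.
\]

Let $t_0$ be the last time at which $U=0$, and suppose that $t_0<T$. Then $e=0$ before $t_0$. For $t_0\le t\le t_0+\theta$, Fubini's theorem gives
\[
\int_{t_0}^t\tilde\E j\le U(t)\,\tilde\E\sup_{t_0\le r\le t}\int_0^{t-r}\big|\Gamma_x(r',\bar X(r+r')-\bar\gamma(r))\big|\dd r' .
\]
By \eqref{kernel}, the inner integral is always bounded. It tends to zero uniformly as $\theta\to0$ if $|\bar X(t_0)-\bar\gamma(t_0)|\ge2\delta$, and the opposite event has probability at most $C\delta$. Choosing first $\delta$ and then $\theta$ small, we can absorb this term after taking the essential supremum in \eqref{ws}. We obtain $U(t)\le C\int_{t_0}^t\omega(U)$.

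Osgood's lemma gives $U=0$ beyond $t_0$, a contradiction. So $U\equiv0$, and \eqref{ws} gives $z=\bar z$. All subsequential limits therefore coincide.

\smallskip
(b) Let $\Lambda\ge1$ and $\Lambda\sqrt T\le1$. Consider the fields $c:[0,T]\times\R\to[-v_0,v_0]$ with
\[
|c(t,x)-c(t',x')|\le\Lambda\big(|x-x'|+|t-t'|^{1/2}\big).
\]
They form a convex set, compact for locally uniform convergence. Let $\rho$ be the density transported by $c$ from $\rho^{in}$. Let $J=c\rho$, with $J=0$ for $t<0$. Below, constants do not depend on $\Lambda$. Since $\Lambda T\le1$, we have $\rho+|J|\le C$.

The function $S_1=S-S_e$ satisfies
\[
DS_1(t)=\int_0^\infty\Gamma_x(r)*(-J,\rho)(t-r)\dd r .
\]
So $DS_1$ is bounded and $1/2$-H\"older in time. Also $\del_x^2S_1=\del_tS_1+S_1-\rho$ is bounded. For the mixed derivative, write
\[
-\del_x\del_tS_1=\int_0^t\Gamma_{xx}(r)*J(t)\dd r+\int_0^t\Gamma_{xx}(r)*\big(J(t-r)-J(t)\big)\dd r .
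\]
Since $\Gamma_{xx}=\del_r\Gamma+\Gamma$, the first term is at most $3\|J\|_\infty$. Following the flow of $c$, we find for any test function $\phi$ that
\[
\Big|\int\phi\,\big(J(t-r)-J(t)\big)\dd x\Big|\le C\big(\Lambda\sqrt r\,\|\phi\|_{L^1}+r\|\phi'\|_{L^1}\big).
\]
Hence the second term is at most $C(\Lambda+1)\int_0^Tr^{-1/2}\dd r\le C$.

By Proposition~\ref{drift}(b), the map $c\mapsto\kappa(DM[\rho])$ therefore preserves our set when $\Lambda$ is large. It is continuous, because convergence of $c$ implies weak-$*$ convergence of $\rho$ and $J$. The Schauder--Tychonoff theorem gives a fixed point. For small $T$ the H\"older bound keeps $\del_tM$ in $I$. The flow of the fixed point, together with $Y=0$, then solves the limit system.
\end{proof}

\subsection{Absence of collapse}

In the Keller--Segel model without cell diffusion, $\del_t\rho+\nabla\cdot(\rho\nabla S)=0$ with $-\Delta S=\rho$, a uniform ball of any mass shrinks to a point in finite time. The next theorem rules this out for limits of \eqref{kin}, even when $\cM(S)=S$. Let $\cN(x)=\ln(2/|x|)$ for $d=2$ and $\cN(x)=|x|^{2-d}$ for $d\ge3$.

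\begin{thm}\label{nocollapse}
Let $d\ge2$, let $T$ be arbitrary, and let $\rho$ be any subsequential limit of $\rho^\e$. Let $m^*\ge\cM(0)$ be an upper bound for the initial methylation levels, and set
\[
\Lambda(t)=\cM^{-1}(m^*+k_+t)+\|S_e\|_\infty+\|\rho^{in}\|_\infty .
\]
Then for every $t\in[0,T]$ and every Borel set $E$ of diameter at most one,
\begin{equation}\label{cap}
\iint_{E\times E}\cN(x-x')\,\rho(t,\mathrm dx)\,\rho(t,\mathrm dx')\le C\Lambda(t)\,\rho(t,E),
\qquad C=C(d,v_0).
\end{equation}
In particular $\rho(t)$ has no atoms and vanishes on sets of zero capacity. A ball of radius $r\le1/2$ has mass at most $C\Lambda(t)/\ln(1/r)$ if $d=2$, and at most $C\Lambda(t)r^{d-2}$ if $d\ge3$.
\end{thm}

\begin{proof}
Assume \eqref{skor}, so that $\rho(t)$ is the law of $X(t)$. Fix $t_*\le T$ and write $\Lambda=\Lambda(t_*)$.

\emph{Step 1: a lower bound for the attractant.} Define
\[
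K_0(x)=\int_0^\infty e^{-r}(4\pi r)^{-d/2}\exp\Big(-\frac{(|x|+v_0r)^2}{4r}\Big)\dd r .
\]
This kernel is even and lower semicontinuous, and $\int K_0\le1$. Restricting the integral to $|x|^2\le r\le4$ shows that $K_0\ge c\,\cN$ on $\{|x|\le1\}$. Since cells have speed at most $v_0$,
\[
S^\e(t,x)\ge\E K_0(x-X^\e(t))-\|S_e\|_\infty .
\]
Let $P(t,x)=\E K_0(x-X(t))$. By Fatou's lemma $P$ is lower semicontinuous, and
\begin{equation}\label{liminf}
\liminf_{(\e,t',x')\to(0,t,x)}S^\e(t',x')\ge P(t,x)-\|S_e\|_\infty .
\end{equation}
Also $P(0,\cdot)\le\|\rho^{in}\|_\infty\le\Lambda$.

\emph{Step 2: cells are at rest where $P>\Lambda$.} By the definition of the clock $s$,
\[
\int_0^tZ(y^\e)\dot X^\e\dd r=\e\int_0^{s(t)}W,\qquad s(t)\le Z_+T/\e .
\]
By \eqref{doob}, the supremum of this quantity over $t\le T$ tends to zero in mean. It is a functional of the path $(X^\e,m^\e)$. After passing to a further subsequence in \eqref{skor}, it tends to zero almost surely.

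Suppose that $P(t,X(t))>\Lambda$ on $[t_1,t_2]\subset[0,t_*]$. By \eqref{liminf} and compactness, for small $\e$ we have on this interval
\[
S^\e(t,X^\e(t))\ge\cM^{-1}(m^*+k_+t_*)+\|\rho^{in}\|_\infty .
\]
On the other hand $m^\e\le m^*+k_+t_*$. So $y^\e\to-\infty$ and $Z(y^\e)\to Z_-$, uniformly on $[t_1,t_2]$. It follows that $X$ is constant on $[t_1,t_2]$.

\emph{Step 3: ordering the cells by the time at which they stop.} Let
\[
\theta=\max\{t\le t_*:\ P(t,X(t))\le\Lambda\}.
\]
The set on the right is closed and contains $0$. By Step~2, $X$ is almost surely constant on $[\theta,t_*]$. Let $(\tilde X,\tilde\theta)$ be an independent copy, with expectation $\tilde\E$. If $\tilde\theta\le\theta$, then $\tilde X(\theta)=\tilde X(t_*)$. Therefore
\[
\Lambda\ge P(\theta,X(\theta))\ge\tilde\E\Big[\one_{\{\tilde\theta\le\theta\}}\,\one_E(\tilde X(t_*))\,K_0\big(X(t_*)-\tilde X(t_*)\big)\Big].
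\]
Multiply by $\one_E(X(t_*))$ and take expectations. Adding the same inequality with the two copies exchanged gives
\[
\iint_{E\times E}K_0(x-x')\,\rho(t_*,\mathrm dx)\,\rho(t_*,\mathrm dx')\le2\Lambda\,\rho(t_*,E).
\]
This proves \eqref{cap}. The bounds for balls follow because $\cN$ is radially decreasing. A set of zero capacity carries no nonzero measure of finite energy, so it has zero mass.
\end{proof}

\section{Conclusion}

In the large-gradient regime, the macroscopic law of the pathway-based model is the stick--slip system \eqref{ode}. Whether it reduces to an equation for the density is decided by comparing the ramp rate $\del_tM$ with the extreme methylation rates. The same bound on methylation stops cells that enter a region of very high attractant concentration, and this excludes collapse to a point.

Several questions remain. We do not claim that the exponent $1/3$ is optimal, and we have not treated the parabolic scaling. For unsmoothed production we have not identified the limit when $d\ge2$, nor in one dimension after the density becomes unbounded. Theorem~\ref{nocollapse} holds for all times, but it does not exclude unbounded densities or concentration on hypersurfaces.

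\end{document}
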